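# A linear-algebra proof of the weak Lefschetz property for Gorenstein algebras of small Sperner number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij, Migliore, Miró-Roig and Nagel proved that, in characteristic zero, a standard graded artinian Gorenstein algebra of socle degree $d$ and Sperner number at most $d+1$ has the weak Lefschetz property. We give a one-page proof that uses only Gorenstein duality and linear algebra. When the property fails, we write down $d+2$ linearly independent elements of the same degree. The argument also gives a sharp degree-by-degree version of the theorem, and it works in characteristic $p>\lfloor d/2\rfloor+1$.

## 1. Introduction

Throughout, $K$ is an infinite field and $A=A_0\oplus\dots\oplus A_d$ is a standard graded artinian Gorenstein $K$-algebra of socle degree $d$. This means that $A$ is commutative, finite-dimensional and generated by $A_1$ over $A_0=K$, and that multiplication
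$$A_j\times A_{d-j}\longrightarrow A_d\cong K$$
is a perfect pairing for $0\le j\le d$. Put $h_j=\dim_K A_j$. The *Sperner number* of $A$ is $\max_j h_j$. The algebra has the *weak Lefschetz property* (WLP) if there is $\ell\in A_1$ such that each map $\times\ell\colon A_j\to A_{j+1}$ is injective or surjective.

### Previous results

**Theorem** (Boij–Migliore–Miró-Roig–Nagel [2, Theorem 4.1]). *Let $K$ be algebraically closed of characteristic zero. If the Sperner number of $A$ is at most $d+1$, then $A$ has the WLP.*

The bound $d+1$ is sharp for every $d\ge3$ [2, Remark 4.2].

To my knowledge, the proof in [2] is the only one available. It is an induction on $d$ based on Green's hyperplane restriction theorem. The induction leaves the small socle degrees and three infinite families of Hilbert functions to be treated separately. These cases use the Gordan–Noether theorem, the Buchsbaum–Eisenbud structure theorem, results on maximal growth of Hilbert functions, and earlier Lefschetz theorems in codimension three. The hardest family also needs a ten-case classification of certain ideals generated by four quadrics, followed by Hessian computations.

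Other results in which the Hilbert function forces the WLP include the following.

- Boij and Zanello [4] treat $(1,4,a,4,1)$, and Kustin [8] treats $(1,4,4,1)$. In both cases the WLP holds in characteristic different from $2$.
- Boij, Migliore, Miró-Roig, Nagel and Zanello [3] settle $(1,3,6,6,3,1)$ in every characteristic.
- Abdallah, Altafi, Iarrobino, Seceleanu and Yaméogo [1] treat $h_1=3$ with Sperner number at most $6$, in characteristic zero.
- Javadekar [7] treats $h_1=3$ over any infinite field when the Hilbert function attains its maximum at least three times. This extends a characteristic-zero theorem of Miró-Roig.

### What is new

The main contribution is a short, self-contained proof of the theorem above. It needs no induction on $d$, no case analysis of Hilbert functions, and none of the results just listed. It proves the following stronger statements.

**Theorem 1.** *Let $0\le i<d/2$, and suppose that $\operatorname{char}K=0$ or $\operatorname{char}K>d-i$. If there is no $\ell\in A_1$ for which $\times\ell\colon A_i\to A_{i+1}$ is injective, then $h_i\ge d+2$.*

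**Theorem 2.** *Let $d\ge1$ and $m=\lfloor (d-1)/2\rfloor$. Suppose that $\operatorname{char}K=0$ or $\operatorname{char}K>\lfloor d/2\rfloor+1$. If $h_m\le d+1$, then $A$ has the WLP.*

Theorem 2 contains the theorem of [2], since $h_m$ is at most the Sperner number and the case $d=0$ is trivial. It also covers positive characteristic, and for even $d$ it places no condition on the middle value $h_{d/2}$. For example, it applies to the Hilbert function $(1,4,7,8,7,4,1)$, whose Sperner number is $d+2$.

### Origin of the ideas

Relation (1) below is the chain that Kronecker's theory attaches to a singular pencil of matrices [6, Chapter XII]. Relation (3) is a form of the classical fact that such a chain is isotropic when the pencil is symmetric. In Gorenstein algebras, deforming a kernel element to first order along a line of linear forms is the "ker-coker principle" of Bricalli, Favale and Pirola [5]. Here we keep the whole expansion and combine its coefficients with the monomials in the two linear forms. The reduction of the WLP to a single degree is standard [9, Proposition 2.1]. Everything we need from these sources is proved below.

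## 2. The proof

We use one familiar fact: if $e!\neq0$ in $K$, then the $e$-th powers of linear forms span $A_e$. To see this, let $x_1,\dots,x_n$ be a basis of $A_1$, and let $\varphi$ be a linear functional on $A_e$ that vanishes on all such powers. Then $\varphi\big((\sum s_jx_j)^e\big)=\sum_{|\alpha|=e}\binom e\alpha\varphi(x^\alpha)s^\alpha$ is the zero polynomial in $s_1,\dots,s_n$, so $\varphi=0$. This is the only place where the characteristic matters.

### Proof of Theorem 1

**Step 1: a chain of elements of $A_i$.** Consider the matrix of multiplication by $s_1x_1+\dots+s_nx_n$ from $A_i$ to $A_{i+1}$, with entries in $K[s_1,\dots,s_n]$. By hypothesis its minors of size $h_i$, if there are any, vanish on $K^n$, and hence vanish identically. So the matrix has a nonzero kernel vector over $K(s_1,\dots,s_n)$. Clearing denominators gives a nonzero polynomial map $g\colon A_1\to A_i$ with
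$$\ell\, g(\ell)=0\qquad\text{for all }\ell\in A_1 .$$

Choose $x\in A_1$ with $g(x)\neq0$. The pairing is perfect and powers of linear forms span $A_{d-i}$, so there is $y\in A_1$ with
$$\omega:=y^{d-i}g(x)\neq0 .$$
Write $g(x-ty)=\sum_{a\ge0}g_at^a$ with $g_a\in A_i$, and set $g_a=0$ for $a<0$. Then $g_0=g(x)$. Comparing coefficients of $t^a$ in $(x-ty)\,g(x-ty)=0$ gives
$$x\,g_a=y\,g_{a-1}\qquad\text{for all }a\in\mathbb Z. \tag{1}$$

**Step 2: two consequences.** Let $0\le b\le d-i$. Applying (1) $b$ times gives
$$x^by^{d-i-b}\,g_a=y^{d-i}g_{a-b}=\begin{cases}\omega&\text{if }a=b,\\ 0&\text{if }a<b.\end{cases} \tag{2}$$

For all integers $a,b$, relation (1) also gives $y\,g_ag_b=x\,g_{a+1}g_b=y\,g_{a+1}g_{b-1}$. Repeating this until the second index is negative, we obtain
$$y\,g_ag_b=0\qquad\text{for all }a,b. \tag{3}$$

**Step 3: $d+2$ independent elements.** We claim that the $(i+1)+(d-i+1)=d+2$ elements
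$$y^i,\ xy^{i-1},\ \dots,\ x^i,\qquad g_0,\ g_1,\ \dots,\ g_{d-i}$$
of $A_i$ are linearly independent. Suppose that
$$\sum_{b=0}^{i}\lambda_b\,x^by^{i-b}+\sum_{a=0}^{d-i}\mu_a\,g_a=0,\qquad \lambda_b,\mu_a\in K. \tag{4}$$

If some $\lambda_c\ne0$, take the least such $c$ and multiply (4) by $y^{d-2i}g_c$. Since $d-2i\ge1$, the second sum becomes zero by (3). The first sum becomes $\lambda_c\omega$ by (2). Thus $\lambda_c\omega=0$, a contradiction. So all $\lambda_b$ vanish.

If some $\mu_c\neq0$, take the greatest such $c$ and multiply (4) by $x^cy^{d-i-c}$. By (2) we get $\mu_c\omega=0$, again a contradiction.

Hence $h_i\ge d+2$. $\qquad\blacksquare$

### Proof of Theorem 2

We have $m<d/2$ and $d-m=\lfloor d/2\rfloor+1$. Since $h_m\le d+1$, Theorem 1 gives a linear form $\ell$ such that $\times\ell$ is injective on $A_m$.

Let $j\le m$ and $0\neq u\in A_j$. By duality, $uA_{m-j}A_{d-m}=uA_{d-j}\ne0$, so $uv\neq0$ for some $v\in A_{m-j}$. Then $\ell uv\neq0$, and so $\ell u\ne0$. Thus $\times\ell\colon A_j\to A_{j+1}$ is injective for all $j\le m$.

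For $m<j<d$, the map $\times\ell\colon A_j\to A_{j+1}$ is the transpose of $\times\ell\colon A_{d-1-j}\to A_{d-j}$. The latter is injective because $d-1-j\le m$, so the former is surjective. For $j\ge d$ the target is zero. Hence $A$ has the WLP. $\qquad\blacksquare$

## 3. Complements

Nothing in this section is needed for the proofs above. We first note that the same chain bounds the Hilbert function in every degree between $i$ and $d-i$. This is not automatic, because Gorenstein Hilbert functions need not be unimodal [10].

**Proposition 3.** *Under the hypotheses of Theorem 1, including that no linear form is injective on $A_i$, we have $h_k\ge d+2$ for all $i\le k\le d-i$.*

*Proof.* Keep the notation of Steps 1 and 2. Consider a relation
$$\sum_{b=0}^{k}\lambda_b\,x^by^{k-b}+\sum_{a=0}^{d-k}\mu_a\,y^{k-i}g_a=0$$
among $d+2$ elements of $A_k$. If $c$ is least with $\lambda_c\neq0$, then multiplying by $y^{d-i-k}g_c$ gives $\lambda_c\omega=0$, by (2) and (3). So all $\lambda_b$ vanish. If $c$ is greatest with $\mu_c\ne0$, then multiplying by $x^cy^{d-k-c}$ gives $\mu_c\omega=0$, by (2). So all $\mu_a$ vanish. $\blacksquare$

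**Example 4** (the bound $d+2$ is sharp in every degree). We use the trivial extension in [2, Remark 4.2], a construction that goes back to Stanley [10]. Let $d\ge3$ and $B=K[u,v]/(u,v)^d$. Grade the $B$-module $M=\operatorname{Hom}_K(B,K)$ by $M_k=(B_{d-k})^*$, and let $A=B\oplus M$ with $M^2=0$.

Multiplication into $A_d=M_d$ is a perfect pairing. The module $M$ is generated by $M_1$, because the socle of $B$ is $B_{d-1}$. So $A$ is standard graded Gorenstein of socle degree $d$, and
$$h_k=(k+1)+(d-k+1)=d+2\qquad(1\le k\le d-1).$$
For $1\le i<d/2$, every linear form maps $M_i$, of dimension $d-i+1$, into $M_{i+1}$, of dimension $d-i$. Hence no linear form is injective on $A_i$, and equality holds in Theorem 1 and Proposition 3.

**Example 5** (the characteristic). Let $\operatorname{char}K=p>0$ and
$$A=K[u,v,w]/(u^p,v^p,w^2).$$
The case $p=2$ is well known; see for instance [4, 7]. Here $d=2p-1$, and the Hilbert function is
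$$(1,3,\dots,2p-1,2p-1,\dots,3,1),$$
so the Sperner number is $d$. A weak Lefschetz element $\ell$ would be injective on $A_0,\dots,A_{p-1}$, which would give $\ell^p\ne0$. But $(\alpha u+\beta v+\gamma w)^p=0$ for all $\alpha,\beta,\gamma\in K$, so $A$ fails the WLP.

In this example $p=\lfloor d/2\rfloor+1$. Thus, for every prime $p$, Theorem 2 becomes false if the strict inequality on the characteristic is replaced by a weak one.
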